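\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\title{Soliton trains for nonlinear Schr\"odinger equations\\ without a high speed assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct solutions of energy-subcritical nonlinear Schr\"odinger equations which converge at large time to a sum of infinitely many solitary waves. Earlier constructions require the weighted relative speed $v_\star$ of the solitons to be large. For power nonlinearities we prove that $v_\star>0$ is enough, for arbitrary bound states and under a weaker summability condition on the frequencies. For ground states, $v_\star>0$ is also necessary if exponentially convergent trains are to exist for all phases. The summability exponent is optimal in the mass-subcritical and mass-critical cases. For general nonlinearities we construct multi-solitons made of excited states with any distinct velocities. We also show that in dimension at least two every sequence of solitons with distinct velocities forms a train, once the positions are suitably chosen.

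\smallskip
\noindent{\it Keywords:}\quad soliton train, multi-soliton, excited state, nonlinear Schr\"odinger equations.

\smallskip
\noindent{\it 2020 Mathematics Subject Classification:} 35Q55 (35C08, 35Q51).
\end{abstract}

\section{Introduction}

This paper is concerned with the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_t u+\Delta u+f(u)=0,\qquad f(u)=g(|u|^2)u,
\end{equation}
for a complex function $u$ on $\R\times\R^d$, $d\ge1$, with $g$ real-valued. A \emph{bound state} of frequency $\omega_j>0$ is a nonzero solution $\phi_j\in H^1(\R^d,\C)$ of $-\Delta\phi_j+\omega_j\phi_j=f(\phi_j)$. With a velocity $v_j$, a position $x_j$ and a phase $\gamma_j$, it defines the \emph{soliton}
\begin{equation}\label{soliton}
\begin{gathered}
R_j(t,x)=e^{i\vartheta_j(t,x)}\phi_j(x-y_j(t)),\\
y_j(t)=x_j+v_jt,\qquad
\vartheta_j=\tfrac12v_j\cdot x-\tfrac14|v_j|^2t+\omega_jt+\gamma_j .
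\end{gathered}
\end{equation}

We ask which sums of solitons occur as the large time behavior of a solution, a question converse to soliton resolution. Infinite sums were first treated for integrable equations \cite{Ka95,MaMe05}. Without integrability they were obtained by Le Coz, Li and Tsai \cite{LLT}, then by Le Coz and Tsai \cite{LT} for more general nonlinearities, and by Lin and Tsai \cite{LinT} for solitons of mixed dimensions. These three works assume that the relative speeds are large. Our purpose is to remove this assumption and to find out what must take its place.

The results on infinite trains are stated in Section \ref{ss:inf}, those on multi-solitons in Section \ref{ss:multi}, and those on trains with free positions in Section \ref{ss:free}. Section \ref{ss:strategy} describes the proofs.

\subsection{Infinite soliton trains}\label{ss:inf}

In this subsection $f(u)=|u|^\alpha u$ with $0<\alpha<\alpha_{\max}$, where $\alpha_{\max}=\infty$ for $d\le2$ and $\alpha_{\max}=\frac4{d-2}$ for $d\ge3$. Then $\phi_j=\omega_j^{1/\alpha}\Phi_j(\sqrt{\omega_j}\,\cdot)$, where $\Phi_j$ is a bound state of frequency $1$. The positive radial one is the \emph{ground state} $Q$. Set
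\[
R_\infty=\sum_{j=1}^\infty R_j,\qquad
v_\star=\inf_{j\ne k}\sqrt{\min\{\omega_j,\omega_k\}}\,|v_j-v_k| .
\]
With $S$ the Strichartz norm (see Section \ref{sec:pert}), errors are measured by
\[
\|\eta\|_{Z(t)}=
\begin{cases}
\|\eta\|_{S([t,\infty))}&\text{if }\alpha\le4/d,\\
\|\eta\|_{S([t,\infty))}+\|\eta\|_{L^\infty([t,\infty),L^{\alpha+2})}&\text{if }\alpha>4/d.
\end{cases}
\]
A \emph{train} is a distributional solution $u$ of \eqref{nls} on some interval $[T_0,\infty)$ such that $\|u-R_\infty\|_{Z(t)}\to0$ as $t\to\infty$. It has \emph{rate} $\lambda$ if $\|u-R_\infty\|_{Z(t)}=O(e^{-\lambda t})$. Trains which agree for large times are identified.

The main theorem of \cite{LLT} takes a fixed profile and $x_j=0$, and assumes
\begin{equation}\label{old}
\sum_j\omega_j^{\frac1\alpha-\frac d{2r_1}}<\infty
\quad\text{for some $r_1\ge1$ with }\tfrac{d\alpha}2<r_1<\alpha+2 .
\end{equation}
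It gives a unique train of rate $c_1v_\star$ on $[0,\infty)$, for some $c_1>0$, provided $v_\star$ exceeds a large constant $v_\sharp$. We shall need only the following.

\begin{assumption}\label{assA}
The $\Phi_j$ belong to a finite set of bound states, $\sup_j\sqrt{\omega_j}|x_j|<\infty$, and:
\begin{itemize}
\item (Summability) $\sum_j\omega_j^\kappa<\infty$, where
\[
\kappa=2+\tfrac2\alpha-\tfrac d2\quad\text{if }\alpha\le\tfrac4d,\qquad
\kappa=1+\tfrac2\alpha-\tfrac d2\quad\text{if }\alpha>\tfrac4d;
\]
\item (Separation) $v_\star>0$.
\end{itemize}
\end{assumption}

Uniqueness will depend on the linearized operators, acting in $L^2(\R^d,\C^2)$,
\begin{equation}\label{Lj}
\mathcal L_j=i\sigma_3(\Delta-\omega_j+\mathbf V_j),\qquad
\mathbf V_j=\begin{pmatrix}f_z(\phi_j)&f_{\bar z}(\phi_j)\\
\overline{f_{\bar z}(\phi_j)}&\overline{f_z(\phi_j)}\end{pmatrix},
\end{equation}
where $\sigma_3=\mathrm{diag}(1,-1)$. Let
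\[
\Sigma_j=\{-\Re z:\ z\text{ is an eigenvalue of }\mathcal L_j,\ \Re z<0\},
\qquad \sigma_\star=\sup\Big(\{0\}\cup\bigcup_j\Sigma_j\Big).
\]

\begin{theorem}[Infinite trains without high speeds]\label{thm:main}
Let $f(u)=|u|^\alpha u$ with $0<\alpha<\alpha_{\max}$, and let Assumption \ref{assA} hold. For every $\lambda$ such that
\[
0<\lambda<c_\alpha v_\star,\qquad c_\alpha:=\min\Big\{1,\frac{1+\alpha}2\Big\},
\]
there exists a train of rate $\lambda$. If $\lambda>\sigma_\star$, it is unique. If $\lambda<\sigma_\star$, there are infinitely many.
\end{theorem}

\begin{remark}
For ground states with $\alpha\le4/d$, the spectrum of $\mathcal L_j$ is purely imaginary \cite{We85,CGNT}. Then $\sigma_\star=0$, and there is exactly one exponentially convergent train.
\end{remark}

\begin{remark}
The exponent in \eqref{old} is smaller than $(1+\frac2\alpha-\frac d2)/(\alpha+2)$, so \eqref{old} implies our summability condition. The proof given for $\alpha>4/d$ works for every $\alpha$ as soon as $\sum_j\omega_j^{1+2/\alpha-d/2}<\infty$. In particular, under \eqref{old} we also get the bound $\|(u-R_\infty)(t)\|_{L^{\alpha+2}}=O(e^{-\lambda t})$, as in \cite{LLT}. The price of small speeds is that our solution starts at a large time $T_0$ rather than at $0$.
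\end{remark}

It is natural to hope that distinct velocities alone would suffice. The next two theorems show that this is false, and that Assumption \ref{assA} is close to the truth.

\begin{theorem}[The separation condition is necessary]\label{thm:nec}
Let $0<\alpha<\alpha_{\max}$, $\Phi_j=Q$ and $x_j=0$. Assume \eqref{old}, and let the $v_j$ be pairwise distinct. The following are equivalent:
\begin{enumerate}[(a)]
\item $v_\star>0$;
\item for every choice of the phases $(\gamma_j)$, there is a train of some positive rate.
\end{enumerate}
Moreover, if there is a train of rate $\lambda$ for every choice of the phases, then $\lambda\le v_\star$.
\end{theorem}

\begin{theorem}[Profiles with no train]\label{thm:no}
Let $0<\alpha<\alpha_{\max}$, $\Phi_j=Q$, $x_j=0$ and $\gamma_j=0$.
\begin{enumerate}[(i)]
\item There are frequencies satisfying \eqref{old} and pairwise distinct velocities for which no train exists.
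\item Let $\omega_{2n-1}=\omega_{2n}=\varpi_n$, where $\varpi_n\to0$ and $\sum_n\varpi_n^{2+2/\alpha-d/2}=\infty$. For every $\nu\ge1$ there are velocities with $v_\star=\nu$ for which no train exists.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the exponent $\kappa$ is optimal for $\alpha\le4/d$, and the constant $c_\alpha$ is optimal for $\alpha\ge1$. We do not know the optimal exponent for $\alpha>4/d$, nor the optimal constant for $\alpha<1$. We also do not know whether prescribed positions and distinct velocities always give a train, without a rate, when $\sum_j\|R_j\|_{H^1}<\infty$.
\end{remark}

\subsection{Multi-solitons}\label{ss:multi}

We now allow a general nonlinearity. Regard $f$ as a map of $\R^2$, with differential $df$. We assume that $f\in C^1$, that $df(0)=0$, and that for some $0<\beta\le\alpha<\alpha_{\max}$ and all $A>0$,
\begin{equation}\label{F}
|df(a+z)-df(a)|\le C_A(|z|^\beta+|z|^\alpha),\qquad |a|\le A,\ z\in\C .
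\end{equation}
This covers the nonlinearities of \cite{LLT,LT}, in particular sums of subcritical powers with any signs. Decreasing $\beta$, we always take $\beta\le\min\{1,4/d\}$.

Let us recall what is known for a finite sum $R=\sum_{j=1}^NR_j$. For pure powers and ground states, solutions converging to $R$ exist for all distinct velocities. This is due to Merle \cite{Me90} in the mass-critical case, where excited states are also allowed, to Martel and Merle \cite{MaMe06} in the subcritical case, and to C\^ote, Martel and Merle \cite{CMM} in the supercritical case. Non-uniqueness and conditional uniqueness are studied in \cite{Co,CL,CF}. For general bound states, C\^ote and Le Coz \cite{CL} proved existence at high relative speeds, and \cite{LLT} contains a second proof under the same restriction. C\^ote and Martel \cite{CM} treated excited states with arbitrary distinct speeds for the Klein--Gordon equation. Here is the corresponding result for \eqref{nls}.

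\begin{theorem}[Multi-solitons with arbitrary bound states]\label{thm:N}
Assume \eqref{F}. Let $R_1,\dots,R_N$ be any solitons with pairwise distinct velocities. There exist $T_0,\mu,C>0$ and a solution $u\in C([T_0,\infty),H^1)$ of \eqref{nls} such that
\[
\|u-R\|_{S([t,\infty))}+\|\nabla(u-R)\|_{S([t,\infty))}\le Ce^{-\mu t},\qquad\forall\,t\ge T_0 .
\]
\end{theorem}

No nondegeneracy or spectral condition is imposed on the bound states.

\subsection{Trains with free positions}\label{ss:free}

In Theorem \ref{thm:no} the positions are prescribed. If we may choose them, then both the summability and the separation conditions can be dropped.

\begin{theorem}[Arbitrary sequences of solitons]\label{thm:free}
Assume \eqref{F}. Let $(\phi_j,\omega_j,v_j,\gamma_j)_{j\ge1}$ be any sequence of soliton parameters with pairwise distinct velocities. If $d=1$, assume also that each $v_n$ is either larger or smaller than all of $v_1,\dots,v_{n-1}$. For every $\eps>0$ there are positions $x_j$ such that the series $R_\infty$ converges in $H^1_{\rm loc}$, locally uniformly in $t\ge0$, and \eqref{nls} has a solution $u=R_\infty+\eta$ on $[0,\infty)$ with
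\[
\eta\in C([0,\infty),H^1),\qquad \sup_{t\ge0}\|\eta(t)\|_{H^1}\le\eps,\qquad \lim_{t\to\infty}\|\eta(t)\|_{H^1}=0 .
\]
If $\sum_j\|R_j\|_{H^1}^2<\infty$, then moreover $u\in C([0,\infty),H^1)$.
\end{theorem}

\begin{remark}
For pure powers, take $\Phi_j=Q$, $\omega_j=2^{-j}$ and bounded velocities. We obtain $H^1$ solutions with infinitely many solitons for every $\alpha<4/d$, where \cite{LT} required $\alpha<4/(d+2)$. This is the whole range in which $\sum_j\|R_j\|_{H^1}^2$ can be finite. Indeed, for $\alpha\ge4/d$, the inequality $\|\nabla\phi_j\|_2^2\le\|\phi_j\|_{\alpha+2}^{\alpha+2}$ and the Gagliardo--Nirenberg inequality show that solitons cannot be small in $H^1$.
\end{remark}

\subsection{Strategy of the proofs}\label{ss:strategy}

As in \cite{LLT}, we solve the Duhamel equation from $t=\infty$ among functions of size $e^{-\lambda t}$. Its linear part involves $VG$, where $G$ is the free Duhamel operator and $V=df(R_\infty)$. In \cite{LLT,LT,LinT}, high speeds allow a large $\lambda$, which makes $VG$ small. We construct a right inverse of $1-VG$ when $VG$ is not small.

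For one soliton, the Laplace transform in time and the analytic Fredholm theorem give an inverse for all $\lambda$ outside a discrete set. This is in the spirit of the resolvent criterion for exponential dichotomies \cite{Pr}. The spectrum on the imaginary axis plays no role. The inverses for distant solitons can then be glued, with a bound \emph{independent of their number}. Because of this uniformity, the infinitely many small solitons are a perturbation of the finitely many large ones.

Decompositions into channels are classical for moving potentials \cite{Ya}. Dispersive estimates for such problems, under spectral hypotheses, are proved in \cite{RSS,ChMo}, and exponential dichotomies for the Klein--Gordon equation in \cite{ChJe}. We do not use these results.

Section \ref{sec:pert} contains the linear theory and the fixed point argument. Theorems \ref{thm:N}, \ref{thm:main} and \ref{thm:free} are proved in Sections \ref{sec:N}, \ref{sec:inf} and \ref{sec:free}. Theorems \ref{thm:nec} and \ref{thm:no} are proved in Section \ref{sec:opt}.

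\section{The perturbation argument}\label{sec:pert}

\subsubsection*{Preliminaries and notations}

We write $A\lesssim B$ for $A\le CB$, and $\|\cdot\|_s$ for the norm of $L^s(\R^d)$. The Fourier projections onto $\{|\xi|>\Lambda\}$ and its complement are $P_{>\Lambda}$ and $P_{\le\Lambda}$. Throughout,
\[
r=\alpha+2,\qquad r'=\frac{\alpha+2}{\alpha+1},\qquad \theta=d\Big(\frac12-\frac1r\Big)\in(0,1).
\]
A pair $(q,s)$ with $q,s\ge2$ is admissible if $\frac2q+\frac ds=\frac d2$. For $d=2$ we restrict to $s\le s_0$, for any fixed finite $s_0\ge r$. The norm of $S(I)$ is the supremum of the admissible $L^q(I,L^s)$ norms, and $N(I)$ is the sum of the spaces $L^{q'}(I,L^{s'})$. For $|I|\le1$, H\"older's inequality gives
\begin{align}
\big\||m|^\sigma\zeta\big\|_{N(I)}&\le\|m\|_{S(I)}^\sigma\|\zeta\|_{S(I)},\qquad 0<\sigma\le\min\{\alpha,4/d\},\label{H1}\\
\|B\zeta\|_{N(I)}&\le|I|^{1-\theta}\|B\|_{L^\infty(I,L^{r/\alpha})}\|\zeta\|_{S(I)} .\label{H2}
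\end{align}
For \eqref{H1} use the admissible pair $(q,\sigma+2)$, which has $q\ge\sigma+2$. For \eqref{H2} use $(2/\theta,r)$.

We shall use the standard $H^1$ theory \cite[Chapter 4]{Ca}. Under \eqref{F}, equation \eqref{nls} is locally well-posed in $H^1$, with a lifespan bounded below in terms of the $H^1$ norm. A solution which is bounded in $H^1$ is continuous in $H^1$, has $u,\nabla u\in S(I)$ for compact $I$, and conserves the energy
\[
\cE(u)=\frac12\|\nabla u\|_2^2-\frac12\int_{\R^d}\int_0^{|u|^2}g(s)\,ds\,dx .
\]
Bound states decay exponentially (see \cite[Chapter 8]{Ca} and \cite{LLT}):
\begin{equation}\label{decay}
|\phi_j(x)|+|\nabla\phi_j(x)|\le C(a,\phi_j)\,e^{-a\sqrt{\omega_j}|x|}\qquad\text{for all }a<1 .
\end{equation}

Given $\lambda>0$ and $T\ge0$, define for functions on $[T,\infty)\times\R^d$
\begin{align*}
\|F\|_{X_\lambda}&=\|e^{\lambda t}F\|_{L^2_{t,x}},&
\|\eta\|_{S_\lambda}&=\sup_{t\ge T}e^{\lambda t}\|\eta\|_{S([t,\infty))},\\
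\|\eta\|_{L^s_\lambda}&=\|e^{\lambda t}\eta\|_{L^\infty_tL^s_x},&
\|F\|_{N_\lambda}&=\sup_{t\ge T}e^{\lambda t}\|F\|_{N([t,t+1])}.
\end{align*}
Implicit constants never depend on $T$. We write $X_\lambda(\R)$ when $t$ ranges over the whole line. Each of $X_\lambda$, $L^2_\lambda$ and $L^{r'}_\lambda$ embeds in $N_\lambda$. For $F\in N_\lambda$, the only solution in $S_\lambda$ of $i\partial_t\eta+\Delta\eta+F=0$ is
\[
GF(t)=-i\int_t^\infty e^{i(t-\tau)\Delta}F(\tau)\,d\tau .
\]
Young's inequality and the Strichartz estimates \cite{KT} give, for $\delta>0$,
\begin{gather}
\|GF\|_{X_\lambda}\le\lambda^{-1}\|F\|_{X_\lambda},\qquad
\|GF\|_{S_\lambda}\lesssim\|F\|_{N_\lambda},\label{G1}\\
\|GF\|_{X_\lambda}+\|GF\|_{S_\lambda}\lesssim e^{-\delta T}\|F\|_{N_{\lambda+\delta}} .\label{G2}
\end{gather}
A \emph{potential} is a bounded measurable function of $(t,x)$ whose values are real-linear maps of $\C$. The main example is $V_j=df(R_j)$. Operators on $X_\lambda$ are understood to be real-linear.

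\subsubsection*{One soliton}

The first lemma is a form of the local smoothing effect.

\begin{lemma}\label{lem:smooth}
Let $\lambda>0$, and let $\rho\in L^\infty(\R^d)$ tend to $0$ at infinity. As $\Lambda\to\infty$,
\begin{equation}\label{smooth}
\sup_{|\Im\zeta|\ge\lambda}\|\rho P_{>\Lambda}(-\Delta-\zeta)^{-1}\|_{L^2\to L^2}\to0 .
\end{equation}
For fixed $v$, also $\|\rho(x-x_0-vt)P_{>\Lambda}G\|_{X_\lambda\to X_\lambda}\to0$, uniformly in $x_0$ and $T$.
\end{lemma}

\begin{proof}
The resolvents have norm at most $1/\lambda$, so by approximation we may assume that $\rho$ has compact support. Split $\{|\xi|>\Lambda\}$ into $d$ sets, with $|\xi_l|>\Lambda/\sqrt d$ on the $l$-th one. Let $m$ be the restriction of $(|\xi|^2-\zeta)^{-1}$ to the first set. By Plancherel in $x'=(x_2,\dots,x_d)$ and Cauchy--Schwarz in $\xi_1$,
\[
\|\rho\,m(D)h\|_2^2\lesssim\sup_{x_1}\|m(D)h(x_1,\cdot)\|_{L^2_{x'}}^2
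\lesssim\|h\|_2^2\,\sup_{\xi'}\int|m|^2d\xi_1\lesssim\frac{\|h\|_2^2}{\Lambda\lambda}.
\]
The last step is the substitution $s=\xi_1^2$. The other sets are treated in the same way, and \eqref{smooth} follows.

Galilean transformations are isometries of $X_\lambda(\R)$ which commute with $G$ and shift frequencies by $v/2$. So for the last claim we may take $v=x_0=0$, after replacing $\Lambda$ by $\Lambda-|v|/2$. The Laplace transform $\int e^{-zt}F(t)\,dt$, restricted to $\Re z=-\lambda$, is a multiple of a unitary map on $X_\lambda(\R)$. It turns $G$ into multiplication by $(-\Delta-iz)^{-1}$, and \eqref{smooth} applies.
\end{proof}

\begin{lemma}\label{lem:one}
The set $\Sigma_j$ is contained in $(0,\|V_j\|_\infty]$ and has finitely many points above any positive number. If $\lambda>0$ and $\lambda\notin\Sigma_j$, then $1-V_jG$ has a right inverse on $X_\lambda$, with a bound independent of $T,v_j,x_j,\gamma_j$. In this case $1-V_jG$ is injective on $X_\lambda$ if and only if $\Sigma_j\subset(0,\lambda)$.
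\end{lemma}

\begin{proof}
The isometry $h\mapsto e^{i\vartheta_j}h(t,x-y_j(t))$ conjugates $V_j$ to $df(\phi_j)$, and $i\partial_t+\Delta$ to $i\partial_t+\Delta-\omega_j$. We make this change of variables and complexify by passing to the pairs $(h,\bar h)$. After the Laplace transform, $1-V_jG$ on $X_\lambda(\R)$ becomes multiplication by
\[
\mathbf A(z)=1-\mathbf V_j(-\Delta+\omega_j-iz\sigma_3)^{-1},\qquad \Re z=-\lambda .
\]
On $\{\Re z<0\}$, the operator $1-\mathbf A(z)$ is compact, holomorphic in $z$, and of norm at most $\|V_j\|_\infty/|\Re z|$. Its norm tends to $0$ as $|z|\to\infty$ in any half-plane $\{\Re z\le-\lambda\}$. This is clear on bounded frequencies, and \eqref{smooth} controls the others. Also, $\mathbf A(z)$ has a nontrivial kernel exactly when $z$ is an eigenvalue of $\mathcal L_j$. By the analytic Fredholm theorem, each such half-plane contains finitely many eigenvalues, and $\mathbf A^{-1}$ is holomorphic away from them. This proves the first claim.

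Let $\lambda\notin\Sigma_j$. Then $\mathbf A^{-1}$ is bounded on $\Re z=-\lambda$. Hence the complexified operator is invertible on $X_\lambda(\R)$, and so is $1-V_jG$. The values of $GF$ on $[T,\infty)$ depend only on those of $F$ there. We therefore get a right inverse on $X_\lambda$ by extending by zero, inverting on $X_\lambda(\R)$, and restricting to $[T,\infty)$.

Suppose $\Sigma_j\subset(0,\lambda)$, so that $\mathbf A^{-1}$ is bounded and holomorphic on $\{\Re z\le-\lambda\}$. By the Paley--Wiener theorem, the inverse on $X_\lambda(\R)$ preserves the functions supported in $\{t\le T\}$. Let $h\in X_\lambda$ lie in the kernel, and extend it by zero. Then $(1-V_jG)h$ is supported in $\{t\le T\}$, hence so is $h$, and $h=0$.

Conversely, let $\mathcal L_j\psi=z\psi$ with $\psi\neq0$ and $\Re z<-\lambda$. The function $e^{zt}\psi$ solves the complexified linearized equation. Its real or imaginary part, in the sense of the complexification, gives a nonzero $\eta\in X_\lambda$ with $\eta=GV_j\eta$. Then $V_j\eta$ is a nonzero element of the kernel.
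\end{proof}

\subsubsection*{Several solitons}

Given $L>0$, let $\chi_j$ be the indicator function of $\{(t,x):|x-y_j(t)|\le L\}$.

\begin{lemma}\label{lem:off}
Fix $\lambda,L,v_j,v_k$. If $|y_j(t)-y_k(t)|\ge D$ for all $t\ge T$, then $\|\chi_jG\chi_k\|_{X_\lambda\to X_\lambda}=o(1)$ as $D\to\infty$, uniformly in $T,x_j,x_k$.
\end{lemma}

\begin{proof}
After conjugation by $e^{\lambda t}$, we have to study on $L^2_{t,x}$ the operator
\[
F\mapsto\int_0^\infty e^{-\lambda s}e^{-is\Delta}F(t+s)\,ds .
\]
For $0<\delta<1$, the parts $s<\delta$ and $s>1/\delta$ have total norm at most $\delta+e^{-\lambda/\delta}/\lambda$. It is thus enough to treat the remaining part $G_\delta$, with $\delta$ fixed. For given spatial points $x,y$, its kernel acts in time as a convolution with a constant multiple of
\[
\mathbf 1_{[\delta,1/\delta]}(s)\,s^{-d/2}e^{-\lambda s}e^{-i|x-y|^2/4s}.
\]
For every $\tau\in\R$, the phase $\tau s-|x-y|^2/4s$ has a second derivative of size at least $\delta^3|x-y|^2/2$. By van der Corput's lemma and Plancherel, the convolution has norm at most $C_\delta/|x-y|$ on $L^2_t$.

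Let $t_n=T+n$, $I_n=[t_n,t_n+1]$ and $I_n'=[t_n,t_n+1+1/\delta]$. For times in $I_n'$, the supports of $\chi_j$ and $\chi_k$ lie in the balls of centers $y_j(t_n)$, $y_k(t_n)$ and radius $L'=L+(1+1/\delta)(|v_j|+|v_k|)$. Minkowski's inequality and Cauchy--Schwarz in $y$ give, for $D>2L'$,
\[
\|\chi_jG_\delta\chi_kF\|_{L^2(I_n\times\R^d)}\le\frac{C_\delta(L')^d}{D-2L'}\,\|F\|_{L^2(I_n'\times\R^d)} .
\]
The intervals $I_n'$ have bounded overlap, so we conclude by squaring and summing over $n\ge0$.
\end{proof}

The important point in the next statement is that $K_0$ and $\eps_0$ do not depend on $N$.

\begin{proposition}\label{prop:glue}
Let $\lambda>0$ and $M\ge1$, and set $K_0=2+4M(1+M/\lambda)$ and $\eps_0=\lambda/(8K_0)$. Let $R_1,\dots,R_N$ be solitons such that, for each $j$, we have $\lambda\notin\Sigma_j$, $\|V_j\|_\infty\le M$, and $1-V_jG$ has a right inverse on $X_\lambda$ of norm at most $M$. There exists $D$, independent of $T$ and of the positions and phases, with the following property. Suppose that a potential $V$ and the centers satisfy, for $t\ge T$,
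\[
\|V(t)-df(R_1+\dots+R_N)(t)\|_\infty\le\eps_0,\qquad |y_j(t)-y_k(t)|\ge D\quad(j\ne k).
\]
Then $1-VG$ has a right inverse on $X_\lambda$ of norm at most $K_0$. Moreover $1-VG$ is injective if and only if $\Sigma_1\cup\dots\cup\Sigma_N\subset(0,\lambda)$.
\end{proposition}

\begin{proof}
We use the following fact twice. If $AJ=1$ and $\|B\|\|J\|\le\frac12$, then $A+B$ has the right inverse $J(1+BJ)^{-1}$, of norm at most $2\|J\|$. The two right inverses have the same range, and an operator is injective exactly when its right inverse is onto. So $A+B$ is injective if and only if $A$ is.

Choose $L$ such that $\sum_j\|(1-\chi_j)V_j\|_\infty\le\eps_0$, and let $\tilde V_j=\chi_jV_j$. By \eqref{G1} and the fact above, $1-\tilde V_jG$ has a right inverse $J_j$ of norm at most $2M$, and it is injective if and only if $\Sigma_j\subset(0,\lambda)$. The identity $J_j=1+\tilde V_jGJ_j$ shows that $J_j$ preserves $\chi_jX_\lambda$. The kernel of $1-\tilde V_jG$ also lies in $\chi_jX_\lambda$.

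For $D>2L$ the $\chi_j$ have disjoint supports. Put $\chi_0=1-\sum_{j=1}^N\chi_j$ and
\[
A=1-\sum_{j=1}^N\tilde V_jG(\chi_j+\chi_0).
\]
The equation $Ah=F$ is the triangular system
\[
\chi_0h=\chi_0F,\qquad(1-\tilde V_jG)\chi_jh=\chi_jF+\tilde V_jG\chi_0F\quad(1\le j\le N).
\]
Thus $A$ is injective if and only if all the $1-\tilde V_jG$ are, and it has the right inverse
\[
JF=\chi_0F+\sum_{j=1}^NJ_j\big(\chi_jF+\tilde V_jG\chi_0F\big).
\]
The summands have disjoint supports, so $\|J\|\le1+2M(1+M/\lambda)=K_0/2$. Finally,
\[
A-(1-VG)=\Big(V-\sum_{j=1}^N\tilde V_j\Big)G+\sum_{1\le j\ne k\le N}\tilde V_jG\chi_k .
\]
As $D\to\infty$ we have $\|df(\sum_jR_j)-\sum_jV_j\|_\infty\to0$, because $df$ is continuous and $df(0)=0$. With Lemma \ref{lem:off}, the right side has norm at most $2\eps_0/\lambda+o(1)\le1/K_0$. The fact above completes the proof.
\end{proof}

\subsubsection*{The nonlinear problem}

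We first upgrade Strichartz bounds to $L^r$ bounds at each time.

\begin{lemma}\label{lem:up}
Suppose that $\|V\|_{L^\infty_tL_x^{r/\alpha}}\le K$, that $F\in L^{r'}_\lambda$, and that $\eta\in S_\lambda$ solves $\eta=G(V\eta+F)$. Then $\|\eta\|_{L^r_\lambda}\lesssim_K\|\eta\|_{S_\lambda}+\|F\|_{L^{r'}_\lambda}$.
\end{lemma}

\begin{proof}
Let $h(t)=e^{\lambda t}\|\eta(t)\|_r$, so that $\int_t^{t+1}h\lesssim\|\eta\|_{S_\lambda}$. The dispersive estimate $\|e^{is\Delta}\|_{L^{r'}\to L^r}\lesssim|s|^{-\theta}$ gives
\[
h(t)\lesssim_K\int_0^\infty s^{-\theta}e^{-\lambda s}h(t+s)\,ds+\|F\|_{L^{r'}_\lambda}.
\]
After $n$ iterations the same inequality holds with the kernel $s^{n(1-\theta)-1}e^{-\lambda s}$. If $n(1-\theta)\ge1$, this kernel is $O(e^{-\lambda s/2})$, and the integral is $O(\|\eta\|_{S_\lambda})$.
\end{proof}

Given $\lambda,\delta>0$, we work in one of two settings:
\[
\text{(I)}\quad E=S_\lambda,\quad E'=N_{\lambda+\delta};\qquad\qquad
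\text{(II)}\quad E=S_\lambda\cap L^r_\lambda,\quad E'=L^{r'}_{\lambda+\delta}.
\]

\begin{proposition}\label{prop:fix}
Let $K\ge1$. Let $V$ be a potential such that $\|V\|_\infty\le K$ and $1-VG$ has a right inverse on $X_\lambda$ of norm at most $K$. In setting \textup{(II)} assume also $\|V\|_{L^\infty_tL^{r/\alpha}_x}\le K$. Let $\cN$ be a $K$-Lipschitz map from the closed unit ball $\mathcal B$ of $E$ to $E'$, with $\|\cN(0)\|_{E'}\le K$. If $T$ is large in terms of $K,\lambda,\delta,\alpha,d$, then
\begin{equation}\label{fix}
\eta=G\big(V\eta+\cN(\eta)\big)
\end{equation}
has a solution $\eta\in\mathcal B$ with $\|\eta\|_E\le\|\cN(0)\|_{E'}$. If $1-VG$ is injective on $X_\lambda$, then \eqref{fix} has only one solution in $\mathcal B\cap X_\lambda$. Otherwise it has infinitely many.
\end{proposition}

\begin{proof}
Let $J$ be the right inverse. For $F\in E'$ put $h=JVGF$ and $\cG F=G(h+F)$. Since $h-VGh=VGF$, we have $h=V\cG F$. Hence
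\[
\cG F=G(V\cG F+F).
\]
By \eqref{G2}, $\|h\|_{X_\lambda}\lesssim_Ke^{-\delta T}\|F\|_{E'}$. By \eqref{G1}, \eqref{G2} and, in setting (II), Lemma \ref{lem:up},
\[
\|\cG F\|_E+\|\cG F\|_{X_\lambda}\lesssim_Ke^{-\delta T}\|F\|_{E'} .
\]
Take $T$ so large that $\|\cG\|_{E'\to E}\le1/(4K)$. Let $\eta_0\in E\cap X_\lambda$ satisfy $\eta_0=GV\eta_0$ and $\|\eta_0\|_E\le\frac12$. Then $\eta\mapsto\eta_0+\cG\cN(\eta)$ is a contraction of $\mathcal B$. Its fixed point lies in $X_\lambda$, solves \eqref{fix}, and determines $\eta_0$. The choice $\eta_0=0$ proves the first claim.

If $\eta\in\mathcal B\cap X_\lambda$ solves \eqref{fix}, then $\eta_0=\eta-\cG\cN(\eta)$ satisfies $\eta_0=GV\eta_0$. So $V\eta_0$ is in the kernel of $1-VG$. In the injective case $\eta_0=0$, which proves uniqueness. If instead $h\ne0$ is in the kernel, then $\eta_0=Gh$ is nonzero and solves $\eta_0=GV\eta_0$. It belongs to $E\cap X_\lambda$ by \eqref{G1} and Lemma \ref{lem:up}, and its small multiples give infinitely many solutions.
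\end{proof}

\section{The $N$-soliton case}\label{sec:N}

We prove a statement which is uniform in the positions, as required in Section \ref{sec:free}. Let $R=\sum_{j=1}^NR_j$ and $H_0=f(R)-\sum_jf(R_j)$. We have
\[
H_0=\sum_j\int_0^1\big(df(sR)-df(sR_j)\big)R_j\,ds,\qquad
\nabla H_0=\sum_j\big(df(R)-df(R_j)\big)\nabla R_j .
\]
Hence $|H_0|+|\nabla H_0|\lesssim\sum_{j\ne k}|R_k|^\beta(|R_j|+|\nabla R_j|)$. By \eqref{decay}, for some $c_0>0$,
\begin{equation}\label{H0}
\|H_0(t)\|_{H^1}\lesssim\sum_{j\ne k}e^{-c_0|y_j(t)-y_k(t)|}.
\end{equation}

\begin{proposition}\label{prop:N}
Assume \eqref{F}. Fix $(\phi_j,\omega_j,v_j)_{j\le N}$, $b>0$ and $K\ge1$. There exist $T_*,\mu,C>0$, independent of the positions and phases, with the following property. Suppose that $|y_j(t)-y_k(t)|\ge bt-K$ for $t\ge0$ and $j\ne k$. Suppose that $W=R+w$ satisfies, on $[0,\infty)$,
\[
i\partial_tW+\Delta W+f(W)=H,\qquad\|w\|_{S_b}+\|w\|_{L^r_b}+\|H\|_{N_b}\le K .
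\]
Then \eqref{nls} has a solution $u\in C([T_*,\infty),H^1)$ such that, with the norms on the left taken on $[T_*,\infty)$,
\[
\|u-W\|_{S_\mu}\le\|H\|_{N_b},\qquad\|u-R\|_{S_\mu}+\|\nabla(u-R)\|_{S_\mu}\le C .
\]
\end{proposition}

\begin{proof}
No constant below depends on the positions or phases. By Lemma \ref{lem:one} we can fix $\lambda\notin\bigcup_j\Sigma_j$ with $0<2\lambda\le\min\{b,c_0b\}$. Set
\[
\mu=\beta\lambda/2,\qquad\eps=\mu/2,\qquad\delta=\beta\eps .
\]

\emph{Step 1: a truncated equation.} Let $0\le\varphi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $A=1+\sum_j\|\phi_j\|_\infty$, let $f_1(z)=\varphi(|z|/A)f(z)$ and $f_2=f-f_1$. Then $df_1$ is globally $\beta$-H\"older. For $|a|\le A-1$ we have $f_2(a)=0$ and $|df_2(a+z)|\lesssim|z|^\alpha$. Define
\[
\cF(\xi)=f_1(R+\xi)+c(t,\xi)f_2(R+\xi),\qquad c(t,\xi)=\varphi\big(e^{\eps t}\|\xi(t)\|_r\big),
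\]
and let $V=df(R)$ and $\cN(\eta)=\cF(w+\eta)-\cF(w)-V\eta+H$.

We claim that $\cN$ is Lipschitz in setting (I). First,
\[
|f_1(R+\xi_1)-f_1(R+\xi_2)-V(\xi_1-\xi_2)|\lesssim(|\xi_1|+|\xi_2|)^\beta|\xi_1-\xi_2| .
\]
By \eqref{H1}, this term gains a factor $e^{-\beta\lambda t}$. Next, on the ball $\|\xi\|_r\le2e^{-\eps t}$, the map $\xi\mapsto f_2(R+\xi)\in L^{r'}$ has size $O(e^{-(\alpha+1)\eps t})$ and Lipschitz constant $O(e^{-\alpha\eps t})$. The factor $c$ vanishes outside this ball and has Lipschitz constant $O(e^{\eps t})$. So the product is Lipschitz from $L^r$ to $L^{r'}$, with constant $O(e^{-\alpha\eps t})$. Since $\delta\le\min\{\beta\lambda,\alpha\eps\}$, the claim follows.

For $T$ large, Propositions \ref{prop:glue} and \ref{prop:fix} give a solution of \eqref{fix} with $\|\eta\|_{S_\lambda}\le\min\{1,\|H\|_{N_b}\}$. We may assume that $c(t,w)=1$ for $t\ge T$, so that $\cF(w)=f(W)$. Then $\xi=w+\eta$ satisfies
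\begin{equation}\label{xi}
\xi=G\big(\cF(\xi)-f(R)+H_0\big),\qquad\|\xi\|_{S_\lambda}\le K+1 .
\end{equation}

\emph{Step 2: the gradient.} For $h\in\R^d$ with $0<|h|\le1$, let $\partial^h\xi=(\xi(\cdot+h)-\xi)/|h|$ and $\zeta=\partial^h\xi$. For fixed $h$, $\zeta$ belongs to $S_\lambda\subset S_\mu\cap X_\mu$. Write $\xi^s=(1-s)\xi+s\xi(\cdot+h)$, and define $R^s$ in the same way. From \eqref{xi},
\[
\zeta=G(V^h\zeta+F),\qquad F=B(\zeta+\partial^hR)+\partial^hH_0,
\]
where $V^h=\int_0^1df(R^s)\,ds$ and, with $c=c(t,\xi)$,
\[
B=\int_0^1\big(df_1(R^s+\xi^s)-df_1(R^s)+c\,df_2(R^s+\xi^s)\big)\,ds .
\]
Setting $m=|\xi|+|\xi(\cdot+h)|$, we have
\[
|B|\lesssim m^\beta+c\,m^\alpha,\qquad
\|c\,m^\alpha(t)\|_{r/\alpha}\lesssim\min\big\{e^{-\alpha\eps t},\|\xi(t)\|_r^\beta\big\}.
\]
On $I=[t,t+1]$, the functions $\partial^hR$ are bounded in $S(I)\cap L^\infty(I,L^r)$. So \eqref{H1}, \eqref{H2} and H\"older's inequality in time give
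\[
\|B\zeta\|_{N(I)}\lesssim e^{-(\mu+\delta)t}\|\zeta\|_{S_\mu},\qquad
\|B\partial^hR\|_{N(I)}\lesssim\|\xi\|_{S(I)}^\beta\lesssim e^{-\beta\lambda t}.
\]
Since $\mu+\delta\le\beta\lambda$, we get from \eqref{H0} and \eqref{G2} that
\begin{equation}\label{GF}
\|GF\|_{X_\mu}+\|GF\|_{S_\mu}\lesssim e^{-\delta T}(1+\|\zeta\|_{S_\mu}).
\end{equation}

The potential $V^h$ is not small. However, $|V^h|\le\sum_j\rho(x-y_j(t))$ for a bounded function $\rho$ which tends to $0$ at infinity and does not depend on $h$. By Lemma \ref{lem:smooth}, we can fix $\Lambda$, independent of $h$ and $T$, such that $\|V^hP_{>\Lambda}G\|_{X_\mu\to X_\mu}\le\frac12$. Now
\[
V^h\zeta=V^hP_{\le\Lambda}\zeta+V^hP_{>\Lambda}G(V^h\zeta)+V^hP_{>\Lambda}GF,
\]
and $\|P_{\le\Lambda}\zeta\|_{X_\mu}\le\Lambda\|\xi\|_{X_\mu}\lesssim1$. Therefore $\|V^h\zeta\|_{X_\mu}\lesssim1+\|GF\|_{X_\mu}$. By \eqref{G1} and \eqref{GF},
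\[
\|\zeta\|_{S_\mu}\lesssim1+e^{-\delta T}\|\zeta\|_{S_\mu}.
\]
For $T$ large this bounds $\zeta$ uniformly in $h$. Hence $\|\nabla\xi\|_{S_\mu}\lesssim1$.

\emph{Step 3: removing the truncation.} By the Sobolev inequality, $\|\xi(t)\|_r\lesssim e^{-\mu t}$. Since $\mu>\eps$, there is $T_*\ge T$ such that $c(t,\xi)=1$ for $t\ge T_*$. On $[T_*,\infty)$ the function $u=R+\xi$ solves \eqref{nls}. It is bounded in $H^1$, hence continuous in $H^1$, and it satisfies the stated estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Take $w=0$ and $H=H_0$. The velocities are distinct, so by \eqref{H0} the hypotheses of Proposition \ref{prop:N} hold for $b$ small and $K$ large.
\end{proof}

\section{An infinite soliton train}\label{sec:inf}

In this section $f(u)=|u|^\alpha u$. Let $p=2$ if $\alpha\le4/d$ and $p=r'$ otherwise, so that $\kappa=p(\alpha+1)/\alpha-d/2>0$. The source term is
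\begin{equation}\label{defH}
H=f(R_\infty)-\sum_{j=1}^\infty f(R_j).
\end{equation}
Since $\omega_j\to0$, we may number the solitons so that $(\omega_j)$ is nonincreasing.

\begin{lemma}\label{lem:profile}
Let Assumption \ref{assA} hold and $0<a<1$. For $t\ge1$ and $n\ge1$,
\begin{gather}
\sum_{j\ge n}|R_j(t,x)|\lesssim\omega_n^{1/\alpha},\label{tail}\\
\|R_\infty(t)\|_{p(\alpha+1)}\lesssim1,\qquad\|H(t)\|_p\lesssim e^{-ac_\alpha v_\star t}.\label{source}
\end{gather}
The bound \eqref{tail} remains true if the summability condition is weakened to $\omega_j\to0$.
\end{lemma}

\begin{proof}
Let $\rho_j=\sqrt{\omega_j}|x-v_jt|$ and $\eps=(1-a)/2$. By \eqref{decay}, scaling and the bound on $x_j$, we have $|R_j|\lesssim\omega_j^{1/\alpha}e^{-(a+\eps)\rho_j}$ uniformly in $j$. Set
\[
\Psi_n=\sum_{j\ge n}\omega_j^{1/\alpha}e^{-\eps\rho_j}.
\]
Given $\varpi>0$, consider the indices with $\varpi/4<\omega_j\le\varpi$. The points $\sqrt\varpi\,v_jt$ are at mutual distance at least $v_\star$, and $\rho_j\ge\frac12|\sqrt\varpi\,x-\sqrt\varpi\,v_jt|$. So the sum of $e^{-\eps\rho_j}$ over these indices is at most $C(\eps,v_\star,d)$. Summing over $\varpi=4^{-l}\omega_n$, $l\ge0$, gives $\Psi_n\lesssim\omega_n^{1/\alpha}$. This proves \eqref{tail}.

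With $s=p(\alpha+1)$ we now have
\[
\Psi_1^s=\sum_n(\Psi_n^s-\Psi_{n+1}^s)\le s\sum_n\Psi_n^{s-1}\omega_n^{1/\alpha}e^{-\eps\rho_n}\lesssim\sum_n\omega_n^{s/\alpha}e^{-\eps\rho_n}.
\]
Thus $\|\Psi_1\|_s^s\lesssim\sum_n\omega_n^\kappa<\infty$. To get \eqref{source}, it remains to show that
\begin{equation}\label{pointH}
|H|\lesssim e^{-ac_\alpha v_\star t}\,\Psi_1^{\alpha+1}.
\end{equation}
If $\rho_j\ge v_\star t/2$ for all $j$, this follows from $|H|\le2(\sum_j|R_j|)^{\alpha+1}$. Otherwise we single out the nearest soliton, as in \cite{LT}. Let $\rho_m<v_\star t/2$. For $j\ne m$ the triangle inequality gives $\rho_j\ge v_\star t-\rho_m\ge\rho_m$. Hence
\begin{align*}
|H|&\le|f(R_\infty)-f(R_m)|+\sum_{j\ne m}|f(R_j)|
\lesssim\Big(\sum_j|R_j|\Big)^\alpha\sum_{j\ne m}|R_j|\\
&\lesssim e^{-a(v_\star t-(1-\alpha)\rho_m)}\,\Psi_1^{\alpha+1}.
\end{align*}
Since $v_\star t-(1-\alpha)\rho_m\ge c_\alpha v_\star t$, we obtain \eqref{pointH}.
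\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\|V_j\|_\infty\lesssim\omega_j\to0$. By Lemma \ref{lem:one}, the set $\Sigma=\bigcup_j\Sigma_j$ has finitely many points above any positive number. For the two existence statements we may increase $\lambda$ slightly, so we assume $\lambda\notin\Sigma$.

For large $j$ we have $\|V_jG\|_{X_\lambda\to X_\lambda}\le\frac12$, and $1-V_jG$ is inverted by a Neumann series. Lemma \ref{lem:one} covers the finitely many other indices. So a single $M$ works in Proposition \ref{prop:glue} for all $j$, and this fixes $K_0$ and $\eps_0$.

Let $V=df(R_\infty)$. By \eqref{tail}, we can now choose $N$ such that $|V-df(R_1+\dots+R_N)|\le\eps_0$ for $t\ge1$, and such that $\Sigma_j\subset(0,\lambda)$ for $j>N$. The velocities $v_1,\dots,v_N$ are distinct. Hence, for all large $T$, the operator $1-VG$ has a right inverse on $X_\lambda$ of norm at most $K_0$, and it is injective if and only if $\lambda>\sigma_\star$.

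The function $u=R_\infty+\eta$ solves \eqref{nls} when $\eta$ solves \eqref{fix} with
\[
\cN(\eta)=f(R_\infty+\eta)-f(R_\infty)-V\eta+H .
\]
We use setting (I) if $\alpha\le4/d$ and setting (II) otherwise. Take $\beta=\min\{1,\alpha,4/d\}$ and $0<\delta\le\beta\lambda$ with $\lambda+\delta<c_\alpha v_\star$. By \eqref{source}, $\cN(0)=H$ is bounded in $E'$, and in setting (II) also $V\in L^\infty_tL^{r/\alpha}_x$. With $m=|\eta_1|+|\eta_2|$,
\[
|\cN(\eta_1)-\cN(\eta_2)|\lesssim m^\beta(|R_\infty|+m)^{\alpha-\beta}|\eta_1-\eta_2| .
\]
In setting (II), for $\eta_1,\eta_2\in\mathcal B$, the $L^{r'}$ norm of the right side is at most $Ce^{-\beta\lambda t}\|(\eta_1-\eta_2)(t)\|_r$. In setting (I), we bound the right side by $C(m^\beta+m^\alpha)|\eta_1-\eta_2|$ and use \eqref{H1}. In both cases $\cN:\mathcal B\to E'$ is Lipschitz, uniformly in $T\ge1$.

Proposition \ref{prop:fix} now gives a train of rate $\lambda$, and infinitely many solutions on $[T,\infty)$ if $\lambda<\sigma_\star$. These are distinct as trains. Indeed, if two of them agree on some $[T',\infty)$, they agree on $[T,\infty)$ by the usual uniqueness argument on short intervals, using \eqref{H1} in setting (I) and \eqref{H2} in setting (II).

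Finally let $\lambda>\sigma_\star$, and run the argument above with some $\lambda_1\in(\sigma_\star,\lambda)$ in place of $\lambda$. For $T$ large, the error of any given train of rate $\lambda$ lies in $\mathcal B\cap X_{\lambda_1}$ and solves \eqref{fix}. Two such trains therefore agree for large times.
\end{proof}

\section{Trains with free positions}\label{sec:free}

We add the solitons one at a time. The rate of convergence may deteriorate at each step. This is harmless, because Proposition \ref{prop:N} accepts any positive rate.

Let $\mathcal C_n$ be the set of solutions $u\in C([0,\infty),H^1)$ of \eqref{nls} such that $u-\sum_{j\le n}R_j$ and its gradient belong to $S_\mu$ on $[0,\infty)$, for some $\mu>0$.

\begin{lemma}\label{lem:add}
Under the hypotheses of Theorem \ref{thm:free}, fix $x_1,\dots,x_{n-1}$ and $U\in\mathcal C_{n-1}$. There is a unit vector $e$ such that, for $x_n=se$ with $s$ large, there exists $u\in\mathcal C_n$ satisfying
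\[
\sup_{t\ge0}\|(u-U-R_n)(t)\|_{H^1}\to0\qquad\text{as }s\to\infty .
\]
\end{lemma}

\begin{proof}
Choose $e$ different from $(v_j-v_n)/|v_j-v_n|$ for every $j<n$. This is always possible for $d\ge2$, and for $d=1$ it is possible by hypothesis. Then, for some $c,C>0$,
\begin{equation}\label{far}
|y_n(t)-y_j(t)|\ge c(s+t)-C,\qquad j<n,\quad s,t\ge0 .
\end{equation}
Below, $o(1)$ tends to $0$ as $s\to\infty$, uniformly in $t$. Let $w=U-\sum_{j<n}R_j$ and $W=U+R_n$.

The function $w$ is continuous in $H^1$ and tends to $0$ at infinity, so its range is precompact. This has two consequences. First,
\begin{equation}\label{tight}
\sup_{s,t\ge0}\|P_{>\Lambda}\nabla W(t)\|_2\to0\qquad\text{as }\Lambda\to\infty .
\end{equation}
Second, the $H^1$ norm of $U(t)$ outside $\bigcup_{j<n}B(y_j(t),L)$ tends to $0$ as $L\to\infty$, uniformly in $t$. Let $m=\min\{|U|,|R_n|\}$. By \eqref{far} we obtain
\begin{equation}\label{decouple}
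\cE(W(t))=\cE(U)+\cE(R_n)+o(1),\qquad\|m(t)\|_{L^2\cap L^r}=o(1).
\end{equation}
Also $m\le|w|+\sum_{j<n}\min\{|R_j|,|R_n|\}$. Hence $\|m(t)\|_{L^2\cap L^r}\lesssim e^{-2bt}$ for some $b>0$, uniformly in $s$.

The function $W$ solves \eqref{nls} up to the error $H=f(U+R_n)-f(U)-f(R_n)$. Since $R_n$ is bounded, $|H|\lesssim(1+|U|^\alpha)m$. The two bounds on $m$ give $\|H\|_{N_b}=o(1)$. After decreasing $b$, Proposition \ref{prop:N} applies with $b$ and $K$ independent of $s$. We get a solution $u$ on $[T_*,\infty)$, with $T_*$ independent of $s$. There $\eta=u-W$ is bounded in $H^1$ and is $o(1)$ in $L^2$.

Letting $t\to\infty$ in the conservation of energy gives $\cE(u)=\sum_{j\le n}\cE(R_j)=\cE(U)+\cE(R_n)$. Consider any set of times on which $\|\eta\|_{H^1}=O(1)$ and $\|\eta\|_2=o(1)$. On this set $\|\eta\|_r=o(1)$ by interpolation. Expanding $\cE(W+\eta)$ and using \eqref{decouple}, we find
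\[
\tfrac12\|\nabla\eta\|_2^2=-\Re\int\nabla W\cdot\nabla\bar\eta+o(1)
\lesssim\Lambda\|\eta\|_2+\|P_{>\Lambda}\nabla W\|_2+o(1).
\]
By \eqref{tight}, $\|\eta\|_{H^1}=o(1)$ on this set. In particular this holds on $[T_*,\infty)$.

Now continue $u$ backward in time. Let $[t,T_*]\subset[0,T_*]$ be an interval on which $u$ exists and $\|\eta\|_{H^1}\le1$. We have
\[
|f(W+\eta)-f(W)|\lesssim(1+|W|^\alpha+|\eta|^\alpha)|\eta| .
\]
Apply the Strichartz estimates and \eqref{H2} on a bounded number of short intervals. This gives $\|\eta\|_{S([t,T_*])}\le C(T_*)(\|\eta(T_*)\|_2+\|H\|_{N_b})=o(1)$. By the previous paragraph, $\|\eta\|_{H^1}=o(1)$ on $[t,T_*]$. For large $s$, a continuity argument extends $u$ and this bound to $t=0$. Then $u\in\mathcal C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Start with $x_1=0$ and $u_1=R_1$. By Lemma \ref{lem:add} and \eqref{far}, we can choose inductively $x_n$ and $u_n\in\mathcal C_n$ such that
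\begin{gather*}
\sup_{t\ge0}\|u_n-u_{n-1}-R_n\|_{H^1}\le2^{-n}\eps,\qquad
\sup_{0\le t\le n}\|R_n\|_{H^1(|x|<n)}\le2^{-n},\\
\sup_{t\ge0}\sum_{j<n}|\langle R_j,R_n\rangle_{H^1}|\le2^{-n}.
\end{gather*}
The functions $u_n-\sum_{j\le n}R_j$ are continuous in $H^1$ and tend to $0$ as $t\to\infty$. By the first bound they converge uniformly, and their limit $\eta$ has the stated properties. By the second bound, $u_n\to R_\infty+\eta$ in $H^1_{\rm loc}$, locally uniformly in $t$. So the limit solves \eqref{nls}. If $\sum_j\|R_j\|_{H^1}^2<\infty$, the third bound shows that $\sum_jR_j$ converges in $H^1$, uniformly in $t$.
\end{proof}

\section{Optimality of the assumptions}\label{sec:opt}

Here $f(u)=|u|^\alpha u$, $\Phi_j=Q$ and $x_j=0$. Recall that $Q$ is a strictly decreasing function of $|x|$, and that $Q(x)\ge c_be^{-b|x|}$ for every $b>1$.

In all the cases below, $\sum_j|R_j|$ converges uniformly for $t\ge1$ and is bounded there. This follows either from \eqref{old}, which implies $\sum_j\omega_j^{1/\alpha}<\infty$, or from \eqref{tail}. So the error $\eta=u-R_\infty$ of a train solves
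\[
i\partial_t\eta+\Delta\eta+f(R_\infty+\eta)-f(R_\infty)+H=0,
\]
with $H$ given by \eqref{defH}, and $|f(R_\infty+\eta)-f(R_\infty)|\lesssim|\eta|+|\eta|^{\alpha+1}$. Since $2/\theta\ge r$ when $\alpha\le4/d$, we have for every $\alpha$
\begin{equation}\label{ZL}
\|\eta\|_{L^m([t,t+1]\times\R^d)}\le\|\eta\|_{Z(t)},\qquad2\le m\le r .
\end{equation}
Test the equation against $\psi\in C_c^\infty((t,t+1)\times\R^d)$. For $t$ large we get
\begin{equation}\label{test}
\Big|\iint H\bar\psi\Big|\lesssim\|\eta\|_{Z(t)}\,[\psi],\qquad
[\psi]:=\|(i\partial_t+\Delta)\psi\|_{L^2_{t,x}}+\|\psi\|_{L^2_{t,x}}+\|\psi\|_{L^r_{t,x}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Theorem \ref{thm:main} shows that (a) implies (b). For the converse, we isolate one soliton in $H$ by changing its sign.

Let $\Gamma=(\R/2\pi\mathbb Z)^{\mathbb N}$ be the compact space of phases, and write $H_\gamma$ for the source term. Let $\Gamma(\lambda,n)$ be the set of $\gamma\in\Gamma$ such that
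\[
\Big|\iint H_\gamma\bar\psi\Big|\le ne^{-\lambda t}[\psi]
\quad\text{for all }t\ge n\text{ and }\psi\in C^\infty_c((t,t+1)\times\R^d).
\]
This set is closed, since $\gamma\mapsto H_\gamma$ is continuous into $L^\infty$. By \eqref{test}, if $\gamma$ admits a train of rate $\lambda$, then $\gamma\in\Gamma(\lambda,n)$ for large $n$. Let $\gamma^{(k)}$ be obtained from $\gamma$ by adding $\pi$ to $\gamma_k$. Put $\nu_k=\sqrt{\omega_k}\inf_{j\ne k}|v_j-v_k|$, so that $v_\star=\inf_k\nu_k$. We claim that
\begin{equation}\label{flip}
\gamma,\gamma^{(k)}\in\Gamma(\lambda,n)\quad\Longrightarrow\quad\nu_k\ge\lambda .
\end{equation}

Fix $j\ne k$ and a nonzero $\chi\ge0$ in $C_c^\infty((0,1)\times\R^d)$. Take
\[
\psi(\tau,x)=\chi(\tau-t,x-v_j\tau)\,e^{i\vartheta_k(\tau,x)} .
\]
Then $[\psi]$ is bounded in $t$. Let $R'=R_\infty-R_k$. Since the velocities are distinct, dominated convergence gives $R'=R_j+o(1)$ and $R_k=o(1)$ on the support of $\psi$, as $t\to\infty$. On this support $|R_j|$ is bounded below. Now
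\[
H_\gamma-H_{\gamma^{(k)}}=\int_{-1}^1df(R'+sR_k)R_k\,ds-2f(R_k),
\]
and $\Re(\bar z\,df(a)z)\ge|a|^\alpha|z|^2$. As $R_k=e^{i\vartheta_k}|R_k|$, we obtain for large $t$ and any $b>1$
\[
e^{-\lambda t}\gtrsim\Re\iint(H_\gamma-H_{\gamma^{(k)}})\bar\psi
\gtrsim\iint|R_k||\psi|\gtrsim e^{-b\sqrt{\omega_k}|v_j-v_k|t}.
\]
This proves \eqref{flip}, and with it the last statement of the theorem.

Assume (b). Then $\Gamma$ is the increasing union of the closed sets $\Gamma(1/n,n)$. By \eqref{flip}, every $\nu_k$ is positive. By Baire's theorem, some $\Gamma(1/n,n)$ has an interior point $\gamma$. It then contains $\gamma^{(k)}$ for all large $k$, and so $\nu_k\ge1/n$ for these $k$. Hence $v_\star>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
(i) We use clusters of solitons which overlap for a long time. Let $m=\max\{2,\alpha+1\}$ and
\[
\varpi_n=2^{-2^n},\qquad N_n=1+\big\lceil\varpi_n^{\frac d{2m}-\frac1\alpha}\big\rceil\ge2,\qquad A_n=N_n\varpi_n^{1/\alpha}.
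\]
Then $A_n\ge\varpi_n^{d/(2m)}$, and $A_n$ is comparable to $\varpi_n^{\min\{1/\alpha,\,d/(2m)\}}$. The $n$-th cluster consists of $N_n$ solitons of frequency $\varpi_n$, with velocities in $\{se_1:0<s\le\varpi_n\}$. We choose all the velocities distinct. The sum in \eqref{old} is $\sum_nA_n\varpi_n^{-d/(2r_1)}$, which is finite for any $r_1$ with $\max\{m,d\alpha/2\}<r_1<\alpha+2$.

Suppose that $u=R_\infty+\eta$ is a train. Let $\tau_n=A_n^{-\alpha}\to\infty$ and $b_n=\tau_n\varpi_n=N_n^{-\alpha}$. Along a subsequence, $b_n\to b\le2^{-\alpha}$. The function
\[
U_n(s,y)=A_n^{-1}u(\tau_ns,y/\sqrt{\varpi_n})
\quad\text{solves}\quad i\partial_sU_n+b_n\Delta U_n+f(U_n)=0 .
\]
We study it on $\Omega=(1,2)\times B(-2e_1,1)$.

The contribution of the $n$-th cluster tends uniformly to $e^{ibs}Q(y)$, because its velocities are at most $\varpi_n$ and $\tau_n\le1/\varpi_n$. The later clusters contribute $O(A_{n+1}/A_n)=o(1)$. The earlier ones are centered on the positive $e_1$-axis, so they contribute $O(A_n^{-1}\exp(-c\varpi_n^{-1/4}))=o(1)$. By \eqref{ZL}, the $m$-th power of the $L^m(\Omega)$ norm of the contribution of $\eta$ is at most
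\[
\frac{\varpi_n^{d/2}}{A_n^m\tau_n}\int_{\tau_n}^{2\tau_n}\|\eta(t)\|_m^m\,dt\le2\|\eta\|_{Z(\tau_n)}^m\to0 .
\]
Thus $U_n\to e^{ibs}Q$ in $L^m(\Omega)$. Since $m\ge\alpha+1$, we can pass to the limit in the equation. This gives
\[
0=-bQ+b\Delta Q+Q^{\alpha+1}=(1-b)Q^{\alpha+1}\quad\text{on }B(-2e_1,1),
\]
a contradiction.

(ii) Let $v_{2n}=v_{2n-1}+\nu\varpi_n^{-1/2}e_1$ and $\Omega_n=\{t\ge1,\ |x-v_{2n-1}t|\le\varpi_n^{-1/2}\}$. Choose the $|v_{2n-1}|$ inductively so large that $v_\star=\nu$, the $\Omega_n$ are disjoint, and
\[
|R_{2l-1}|+|R_{2l}|\le2^{-l-n}\varpi_n^{1/\alpha}\quad\text{on }\Omega_n,\qquad l\ne n .
\]
Only finitely many conditions arise at each step.

Suppose that there is a train. Fix a large $T$ and a nonzero $\chi\ge0$ in $C_c^\infty((T,T+1)\times B(0,\frac14))$. With $y=\sqrt{\varpi_n}(x-v_{2n-1}t)$, let
\[
\psi_n=\varpi_n^{d/4}e^{i\vartheta_{2n-1}}\chi(t,y).
\]
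By Galilean invariance, $(i\partial_t+\Delta)\psi_n$ has the same form, with $\chi$ replaced by $i\partial_t\chi+\varpi_n(\Delta-1)\chi$. Hence $[\psi_n]$ is bounded. The supports are disjoint, so $[\sum_nc_n\psi_n]\lesssim\|c\|_{\ell^2}$ for finite sums. By \eqref{test} and duality,
\begin{equation}\label{l2}
\sum_n\Big|\iint H\bar\psi_n\Big|^2<\infty .
\end{equation}

On the support of $\psi_n$, put $a=Q(y)$ and $b=Q(y-\nu te_1)$, so that $0<b<a$. Let $\varphi=\vartheta_{2n}-\vartheta_{2n-1}$. It equals $\nu y_1/(2\varpi_n)$ plus a function of $t$. As $n\to\infty$,
\[
e^{-i\vartheta_{2n-1}}H=\varpi_n^{1+1/\alpha}\big(f(a+be^{i\varphi})-f(a)-f(be^{i\varphi})+o(1)\big).
\]
The phase $\varphi$ oscillates rapidly in $y_1$. By approximation with trigonometric polynomials and the Riemann--Lebesgue lemma, we may average over $\varphi$ in the limit. The average of $f(be^{i\varphi})$ is $0$, so
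\[
\varpi_n^{-1-\frac1\alpha+\frac d4}\Re\iint H\bar\psi_n\ \longrightarrow\
\iint\chi\,\Big(\frac1{2\pi}\int_0^{2\pi}\Re f(a+be^{i\varphi})\,d\varphi-f(a)\Big)\,dy\,dt .
\]
In the half-plane $\Re z>0$, the Laplacian of $\Re f(z)$ is $\alpha(\alpha+2)|z|^{\alpha-2}\Re z>0$. Since $0<b<a$, the strict mean value inequality shows that the limit is positive. Then \eqref{l2} gives $\sum_n\varpi_n^{2+2/\alpha-d/2}<\infty$, contrary to the hypothesis.
\end{proof}

\end{document}
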